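\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\frA}{\mathfrak A}
\newcommand{\frS}{\mathfrak S}
\newcommand{\fra}{\mathfrak a}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ov}{\overline}
\newcommand{\AN}{A_{\rm N}}
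\newcommand{\sess}{\sigma_{\rm ess}}

\begin{document}

\title[Resolvent differences without Krein's formula]
{Singular values of resolvent differences\\ without Krein's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given for the two main theorems of Behrndt, Langer and
Lotoreichik on resolvent differences: the operator ideal theorem for quasi
boundary triples, and the singular value estimate $O(k^{-3/(n-1)})$ for
elliptic operators with non-local boundary conditions on bounded and exterior
domains. Instead of solving an equation on the boundary, we use the boundary
condition as an inequality on a subspace of finite codimension. The elliptic
estimate then follows from Green's identity and Poincar\'e's inequality on
small cubes.
\end{abstract}

\subjclass[2020]{Primary 35P20; Secondary 35J25, 47B10, 47B25}
\keywords{Elliptic operator, resolvent difference, quasi boundary triple,
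operator ideal, singular values}

\maketitle

\section{Introduction}

Two self-adjoint extensions of the same symmetric operator are usually compared
through their resolvents. For second order elliptic operators on a domain
$\Omega\subset\RR^n$ with compact boundary, the quantitative theory goes back to
M.\,Sh.~Birman \cite{B62}, who showed that the singular values $s_k$ of the
difference of the Dirichlet and the Neumann resolvent are $O(k^{-2/(n-1)})$.
Asymptotic formulae were found by M.\,Sh.~Birman and M.\,Z.~Solomjak \cite{BS80}
and by G.~Grubb \cite{G84}. On the abstract side, V.\,A.~Derkach and
M.\,M.~Malamud \cite{DM91} described resolvent differences in operator ideals by
means of boundary triples. The quasi boundary triples of J.~Behrndt and
M.~Langer \cite{BL07} adapt this language to the usual traces on
$\partial\Omega$.

This note concerns the two main theorems of J.~Behrndt, M.~Langer and
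V.~Lotoreichik \cite{BLL}. In both, $A_\Theta$ is a self-adjoint extension given
by a boundary condition $(\Gamma_0u,\Gamma_1u)^\top\in\Theta$, where $\Theta$ is
a self-adjoint relation with $0\notin\sess(\Theta)$. It is compared with the
extension $A_0$ given by $\Gamma_0u=0$. The abstract result
\cite[Theorem~3.15]{BLL} states that, if the Weyl function $M$ has a compact
value and the $\gamma$-field belongs to a class of operator ideals $\frA$, then
\begin{equation}\label{i1}
  D:=(A_\Theta-\lambda)^{-1}-(A_0-\lambda)^{-1}\in\frA\cdot\frA^*.
\end{equation}
In the elliptic result \cite[Theorem~4.10]{BLL}, $\Gamma_0$ is the conormal
derivative, $\Gamma_1$ is the trace, $A_0$ is the Neumann operator, and the
conclusion is
\begin{equation}\label{i2}
  s_k(D)=O\bigl(k^{-\frac3{n-1}}\bigr),\qquad k\to\infty.
\end{equation}
We prove \eqref{i1} in Theorem~\ref{abstract} and \eqref{i2} in
Theorem~\ref{elliptic}, under the original hypotheses and without using any
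result of \cite{BLL}.

The earlier proofs known to us start by inverting an operator. In \cite{BLL} and
its predecessor \cite{BLLLP} this is the term $\Theta-\ov{M(\lambda)}$ in
Krein's formula. The argument of \cite{BLL} needs the Fredholm alternative,
strict positivity of the imaginary part of $\ov{M(\lambda)}$ and, for
\eqref{i2}, interpolation of the Neumann-to-Dirichlet map and Weyl's law on
$\partial\Omega$. The later paper \cite{BLL13} also rests on Krein's formula.
For Robin conditions, G.~Grubb \cite{G11} inverts a boundary operator with the
help of parameter-dependent pseudodifferential estimates. G.~Rozenblum
\cite{R26} inverts the identity plus a Birman--Schwinger operator and applies
eigenvalue estimates for singular measures. The last three papers also treat
questions that we leave aside, such as powers of resolvents, rough coefficients
and exact asymptotics.

The inversion is unnecessary. The existence of the resolvent of $A_\Theta$ is a
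hypothesis, and the conclusions are insensitive to operators of finite rank. It
is therefore enough to know that
\begin{equation}\label{i3}
  c\|\Gamma_0u\|\le\|\Gamma_1u\|
\end{equation}
for $u$ in a subspace of finite codimension in $\dom A_\Theta$, and this is
immediate from $0\notin\sess(\Theta)$. Statement \eqref{i1} follows from
\eqref{i3} by the triangle inequality. For \eqref{i2} not even the Weyl function
is needed. With $u=(A_\Theta-\lambda)^{-1}f$ and $v=(A_0-\ov\lambda)^{-1}g$,
Green's identity and \eqref{i3} give
\[
  |(Df,g)|=|(\Gamma_0u,\Gamma_1v)|\le c^{-1}\|\Gamma_1u\|\,\|\Gamma_1v\|.
\]
If the means of $u$, $v$ and their gradients vanish on $O(m^{n-1})$ cubes of
side $1/m$ along the boundary, then each of the two traces is $O(m^{-3/2})$ by
scaling. This accounts for the exponent $3/(n-1)$. Neither fractional Sobolev
spaces nor eigenvalue asymptotics enter.

The individual tools are not new. Estimating the form of a resolvent difference
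variationally is Birman's approach \cite{B62}. Formula \eqref{greenD} below is
the weak form of the resolvent difference formula of Y.~Latushkin and
S.~Sukhtaiev \cite{LS}; a version for forms serves in \cite{BEL} to prove
compactness. The cube argument is the simplest case of the piecewise polynomial
approximation of Birman and Solomjak \cite{BS67}; see also \cite{BH70}. The
operator $K$ in the proof of Theorem~\ref{abstract} is constructed as in
R.\,G.~Douglas' factorization lemma \cite{D66}. Our contribution is to combine
these tools with \eqref{i3}, so that the inversion and the theory supporting it
drop out.

Section~\ref{sec2} fixes notation and contains two elementary lemmas. The
abstract theorem is proved in Section~\ref{sec3} and the elliptic one in
Section~\ref{sec4}; these two sections are independent of each other. In
Section~\ref{further} the same argument yields the estimates from \cite{BLL} for
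other pairs of realizations, including $\delta$ and $\delta'$-interactions.

\section{Preliminaries}\label{sec2}

\subsection{Linear relations}

Inner products are linear in the first entry, and $\cB(\cH,\cK)$ denotes the
bounded operators between Hilbert spaces $\cH$ and $\cK$. Subspaces need not be
closed, and codimension is meant algebraically. A linear relation $S$ in $\cH$
is a subspace of $\cH\times\cH$, whose elements are written as
$\hat u=(u,u')^\top$. Operators are identified with their graphs. If
$\lambda\in\rho(S)$, then for each $f\in\cH$ there is exactly one $\hat u\in S$
with $u'-\lambda u=f$. It depends linearly on $f$ and satisfies
\begin{equation}\label{shift}
  u=(S-\lambda)^{-1}f,\qquad
  u'-\mu u=\bigl(I+(\lambda-\mu)(S-\lambda)^{-1}\bigr)f,\quad \mu\in\CC.
\end{equation}

A self-adjoint relation $\Theta$ in a Hilbert space $\cG$ consists of the pairs
$(x,\Theta_{\rm op}x+z)^\top$ with $x\in\dom\Theta$ and $z\perp\dom\Theta$, where
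$\Theta_{\rm op}$ is a self-adjoint operator in $\ov{\dom\Theta}$. By definition,
$\sess(\Theta)=\sess(\Theta_{\rm op})$.

\begin{lemma}\label{theta}
Let $\Theta$ be a self-adjoint relation with $0\notin\sess(\Theta)$. Then
$\ker\Theta$ is finite-dimensional and there exists $c>0$ such that
\begin{equation}\label{lower}
  c\|x\|\le\|y\|\qquad\text{whenever }(x,y)^\top\in\Theta
  \text{ and }x\perp\ker\Theta.
\end{equation}
\end{lemma}

\begin{proof}
The point $0$ is either in $\rho(\Theta_{\rm op})$ or an isolated eigenvalue of
finite multiplicity. Hence $\Theta_{\rm op}$ is bounded below on the orthogonal
complement of the finite-dimensional space $\ker\Theta_{\rm op}=\ker\Theta$.
Moreover, $\|y\|\ge\|\Theta_{\rm op}x\|$.
\end{proof}

\subsection{Ideals of compact operators and singular values}\label{ideals}

As in \cite{BLL}, a \emph{class of operator ideals} $\frA$ assigns to each pair
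of Hilbert spaces a set $\frA(\cH,\cK)$ of compact operators. These sets contain
the operators of finite rank and are stable under sums and under multiplication
by bounded operators from either side. The class $\frA^*$ consists of the
adjoints of members of $\frA$, and $\frA\cdot\frA^*$ of the products $XY$ with
$X\in\frA$, $Y\in\frA^*$. The latter is stable under sums, since $X_1Y_1+X_2Y_2$
is the product of the row $(X_1\;X_2)$ and the column $(Y_1\;Y_2)^\top$. It
contains every bounded operator $F$ of finite rank, since $F=PF$ with the
orthogonal projection $P$ onto $\ran F$.

The singular values of a compact operator $D$ satisfy
\begin{equation}\label{sk}
  s_k(D)=\min\{\|D-F\|\colon \rank F<k\};
\end{equation}
see \cite[II.\S2]{GK69}. We write $D\in\frS_p$ if $\sum_k s_k(D)^p<\infty$.

\begin{lemma}\label{minmax}
Let $D\in\cB(\cH)$ and $C,d,t>0$. Suppose that for every $m\in\NN$ there are
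subspaces $\cE,\cE'\subset\cH$ of codimension at most $Cm^d$ such that
\[
  |(Df,g)|\le Cm^{-t}\|f\|\,\|g\|,\qquad f\in\cE,\ g\in\cE'.
\]
Then $D$ is compact and $s_k(D)=O(k^{-t/d})$.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be the orthogonal projections onto the closures of $\cE$ and
$\cE'$. Then $\|P'DP\|\le Cm^{-t}$, and $D-P'DP=(I-P')D+P'D(I-P)$ has rank at
most $2Cm^d$. Thus $D$ is compact, and $s_k(D)\le Cm^{-t}$ for $k>2Cm^d$ by
\eqref{sk}. For large $k$, take the largest such $m$.
\end{proof}

\section{Quasi boundary triples and resolvent differences}\label{sec3}

\subsection{The $\gamma$-field and the Weyl function}

The notions in this subsection, and the content of Lemma~\ref{decomp}, are due
to \cite{BL07}.

\begin{definition}
Let $A$ be a closed symmetric relation in $\cH$ and $T$ a dense subspace of
$A^*$. A Hilbert space $\cG$ and linear maps $\Gamma_0,\Gamma_1\colon T\to\cG$
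form a \emph{quasi boundary triple} for $A^*$ if $(\Gamma_0,\Gamma_1)^\top$ has
dense range in $\cG\times\cG$, the relation $A_0:=\ker\Gamma_0$ is self-adjoint,
and
\begin{equation}\label{green}
  (u',v)-(u,v')=(\Gamma_1\hat u,\Gamma_0\hat v)-(\Gamma_0\hat u,\Gamma_1\hat v),
  \qquad \hat u,\hat v\in T.
\end{equation}
For a relation $\Theta$ in $\cG$ one sets
$A_\Theta:=\{\hat u\in T\colon(\Gamma_0\hat u,\Gamma_1\hat u)^\top\in\Theta\}$.
\end{definition}

Let $\lambda\in\rho(A_0)$ and $\hat u\in T$. Choosing $\hat v\in A_0$ with
$v'-\lambda v=u'-\lambda u$, we obtain
\begin{equation}\label{split}
  \hat u=\hat v+\hat w,\qquad \hat w=(w,\lambda w)^\top\in T,\qquad
  \Gamma_0\hat w=\Gamma_0\hat u.
\end{equation}
An element $\hat w$ of this form is determined by $\Gamma_0\hat w$, because
$\lambda$ is not an eigenvalue of $A_0$. Hence
\[
  \gamma(\lambda)\Gamma_0\hat w:=w,\qquad M(\lambda)\Gamma_0\hat w:=\Gamma_1\hat w
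\]
are operators on the dense subspace $\ran\Gamma_0$ of $\cG$. They are the values
of the \emph{$\gamma$-field} and the \emph{Weyl function}.

\begin{lemma}\label{decomp}
For $\lambda,\mu\in\rho(A_0)$ and $\hat u\in T$ one has
$\gamma(\ov\lambda)^*\in\cB(\cH,\cG)$ and
\begin{align}
  u&=(A_0-\lambda)^{-1}(u'-\lambda u)+\gamma(\lambda)\Gamma_0\hat u,\label{d1}\\
  \Gamma_1\hat u&=\gamma(\ov\lambda)^*(u'-\lambda u)+M(\lambda)\Gamma_0\hat u,
  \label{d2}\\
  \gamma(\ov\lambda)^*&=\gamma(\ov\mu)^*
  \bigl(I+(\lambda-\mu)(A_0-\lambda)^{-1}\bigr).\label{d3}
\end{align}
\end{lemma}

\begin{proof}
For $\hat v\in A_0$ and $x\in\ran\Gamma_0$, identity \eqref{green} gives
$(v'-\lambda v,\gamma(\ov\lambda)x)=(\Gamma_1\hat v,x)$, that is,
\[
  \gamma(\ov\lambda)^*(v'-\lambda v)=\Gamma_1\hat v.
\]
So the closed operator $\gamma(\ov\lambda)^*$ is defined on all of $\cH$ and is
bounded. Now \eqref{d1} and \eqref{d2} are read off from \eqref{split}, and
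\eqref{d3} follows from \eqref{shift} and
$\gamma(\ov\lambda)^*(v'-\lambda v)=\Gamma_1\hat v=\gamma(\ov\mu)^*(v'-\mu v)$.
\end{proof}

\subsection{Factorization up to an operator of finite rank}

The following theorem is \cite[Theorem~3.15]{BLL}.

\begin{theorem}\label{abstract}
Consider a quasi boundary triple $\{\cG,\Gamma_0,\Gamma_1\}$ with
$\gamma$-field $\gamma$ and Weyl function $M$, a class of operator ideals
$\frA$, and a self-adjoint relation $\Theta$ in $\cG$. Assume that
\begin{itemize}
\item[(i)] $\ov{M(\lambda_0)}$ is a compact operator in $\cG$ for some
$\lambda_0\in\CC\setminus\RR$;
\item[(ii)] $\gamma(\lambda_1)^*\in\frA^*(\cH,\cG)$ for some
$\lambda_1\in\rho(A_0)$;
\item[(iii)] $0\notin\sess(\Theta)$ and $A_\Theta$ is self-adjoint.
\end{itemize}
Then $D=(A_\Theta-\lambda)^{-1}-(A_0-\lambda)^{-1}$ belongs to
$\frA\cdot\frA^*$ for every $\lambda\in\rho(A_\Theta)\cap\rho(A_0)$.
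\end{theorem}

\begin{proof}
By (ii) and \eqref{d3}, $\gamma(\mu)^*\in\frA^*$ and
$\ov{\gamma(\mu)}=\gamma(\mu)^{**}\in\frA$ for all $\mu\in\rho(A_0)$. Given
$f\in\cH$, let $\hat u\in A_\Theta$ satisfy $u'-\lambda u=f$ and put
$x=\Gamma_0\hat u$. Formula \eqref{d1} at $\lambda$ and formula \eqref{d2} at
$\lambda_0$ read
\[
  Df=\gamma(\lambda)x,\qquad \Gamma_1\hat u=Gf+M(\lambda_0)x,
\]
where, by \eqref{shift},
$G=\gamma(\ov{\lambda_0})^*
\bigl(I+(\lambda-\lambda_0)(A_\Theta-\lambda)^{-1}\bigr)\in\frA^*$.

Let $c$ be as in Lemma~\ref{theta}. By (i) there is a finite-dimensional space
$\cF\supset\ker\Theta$ such that $\ov{M(\lambda_0)}$ has norm at most $c/2$ on
$\cF^\perp$. The vectors $f$ for which $x\perp\cF$ form a subspace $\cE$ of
finite codimension, and for them
\[
  c\|x\|\le\|\Gamma_1\hat u\|\le\|Gf\|+\tfrac c2\|x\|,
  \qquad\text{hence}\qquad \|x\|\le\tfrac2c\|Gf\|.
\]
Thus $Gf\mapsto x$ is a well-defined bounded operator on $G(\cE)$. Extend it by
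continuity, and by zero on $G(\cE)^\perp$, to $K\in\cB(\cG)$. The bounded
operator $D-\ov{\gamma(\lambda)}KG$ vanishes on $\cE$ and therefore has finite
rank. Since $\ov{\gamma(\lambda)}KG\in\frA\cdot\frA^*$, the theorem follows.
\end{proof}

\begin{remark}\label{nonsa}
The proof works for any $\lambda_0\in\rho(A_0)$. Of $\Theta$ it uses only the
conclusion of Lemma~\ref{theta}, and of $A_\Theta$ only that
$\lambda\in\rho(A_\Theta)$. In particular, it applies unchanged to maximal
dissipative or accumulative $\Theta$ with a Fredholm operator part, which is the
situation of \cite[Theorem~3.24]{BLL}.
\end{remark}

\section{Elliptic operators on bounded and exterior domains}\label{sec4}

\subsection{Green's identity and an estimate for traces}

Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded or unbounded domain with compact
$C^\infty$-boundary and outer unit normal $\nu$. Let
\[
  \cL=-\sum_{j,k=1}^n\partial_j a_{jk}\partial_k+a,\qquad
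  \fra[u,v]=\int_\Omega\Bigl(\sum_{j,k=1}^n
  a_{jk}\,\partial_ku\,\partial_j\ov v+au\ov v\Bigr).
\]
Here $a\in L^\infty(\Omega)$ is real, and $(a_{jk})$ is a real, symmetric,
uniformly positive definite matrix with bounded entries in
$C^\infty(\ov\Omega)$. Fix an open ball $B\supset\partial\Omega$, containing
$\Omega$ if $\Omega$ is bounded, and put $\Omega'=\Omega\cap B$. As in
\cite[Section~4.1]{BLL}, let $Tu=\cL u$ on
\[
  \dom T=\bigl\{u\in H^1(\Omega)\colon\cL u\in L^2(\Omega),\
  u|_{\Omega'}\in H^2(\Omega')\bigr\},
\]
which is $H^2(\Omega)$ for bounded $\Omega$, and define
$\Gamma_0,\Gamma_1\colon\dom T\to L^2(\partial\Omega)$ by
\[
  \Gamma_0u=\sum_{j,k=1}^n a_{jk}\nu_j\,\partial_ku\big|_{\partial\Omega},\qquad
  \Gamma_1u=u|_{\partial\Omega}.
\]
The Neumann operator $\AN$ is the restriction of $T$ to $\ker\Gamma_0$. For a
relation $\Theta$ in $L^2(\partial\Omega)$, the operator $A_\Theta$ is the
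restriction of $T$ to those $u$ with $(\Gamma_0u,\Gamma_1u)^\top\in\Theta$.

We use textbook $H^2$-regularity \cite[Theorems~4.16 and~4.18]{McL} in the
following form, the term $au$ being moved to the right-hand side. If
$u\in H^1(\Omega)$ and $\cL u=h\in L^2(\Omega)$, then
$u\in H^2_{\rm loc}(\Omega)$. If, in addition, $\fra[u,v]=(h,v)$ for all
$v\in H^1(\Omega)$, then $u\in H^2(\Omega')$. Regularity is needed only for the
following standard facts about the setting.

\begin{proposition}\label{setting}
The operator $\AN$ is self-adjoint, and
\begin{equation}\label{green2}
  (u,Tv)-(Tu,v)=(\Gamma_0u,\Gamma_1v)-(\Gamma_1u,\Gamma_0v),\qquad u,v\in\dom T.
\end{equation}
\end{proposition}

\begin{proof}
A function $u\in\dom T$ is of class $H^2$ on every bounded open subset of
$\Omega$. Hence the divergence theorem gives
\begin{equation}\label{green1}
  (Tu,v)=\fra[u,v]-(\Gamma_0u,v|_{\partial\Omega})
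\end{equation}
for $v\in C_0^\infty(\RR^n)|_\Omega$, and by density for all $v\in H^1(\Omega)$.
This implies \eqref{green2}, so $\AN$ is symmetric. The form $\fra$ on
$H^1(\Omega)$ is closed and semibounded, and thus represents a self-adjoint
operator $\widetilde A$ \cite[VI.\S2]{K}. By regularity $\widetilde A\subset T$,
and \eqref{green1} shows that $\Gamma_0$ vanishes on $\dom\widetilde A$. Hence
$\widetilde A\subset\AN$, and symmetry of $\AN$ forces equality.
\end{proof}

From now on, $C$ denotes constants that do not depend on $m$ or on the functions
being estimated.

\begin{lemma}\label{cubes}
For every $m\in\NN$ there is a subspace $\cV_m\subset\dom T$ of codimension at
most $Cm^{n-1}$ such that
\[
  \|\Gamma_1u\|\le Cm^{-3/2}\|u\|_{H^2(\Omega')},\qquad
  \|\Gamma_0u\|\le Cm^{-1/2}\|u\|_{H^2(\Omega')},\qquad u\in\cV_m.
\]
\end{lemma}

\begin{proof}
Let $Q=(0,1)^n$ and $S=(0,1)^{n-1}\times\{0\}$. Suppose that $U\in H^2(Q)$ and
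that $U$ and $\nabla U$ have mean zero on $Q$. Boundedness of the trace
$H^1(Q)\to L^2(S)$ and two applications of Poincar\'e's inequality give
\[
  \int_S\bigl(|U|^2+|\nabla U|^2\bigr)\le C\|U\|^2_{H^2(Q)}
  \le C\int_Q|\nabla^2U|^2.
\]
On a cube $q$ of side $1/m$ with bottom face $s$, and for $U$ and $\nabla U$ of
mean zero on $q$, this scales to
\begin{equation}\label{scaled}
  \int_s\bigl(m^3|U|^2+m|\nabla U|^2\bigr)\le C\int_q|\nabla^2U|^2.
\end{equation}

Since $\partial\Omega$ is smooth and compact, there are diffeomorphisms
$\Phi_1,\dots,\Phi_J$, defined near $\ov Q$, with $\Phi_j(Q)\subset\Omega'$ and
$\bigcup_j\Phi_j(S)=\partial\Omega$. Divide $Q$ into cubes of side $1/m$; exactly
$m^{n-1}$ of them stand on $S$. Let $\cV_m$ consist of those $u\in\dom T$ for
which every $U_j=u\circ\Phi_j$ and its gradient have mean zero on each of these
$m^{n-1}$ cubes. These are $J(n+1)m^{n-1}$ linear conditions. For $u\in\cV_m$,
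change variables and sum \eqref{scaled} over the cubes:
\begin{align*}
  m^3\|\Gamma_1u\|^2+m\|\Gamma_0u\|^2
  &\le C\sum_{j=1}^J\int_S\bigl(m^3|U_j|^2+m|\nabla U_j|^2\bigr)\\
  &\le C\sum_{j=1}^J\int_Q|\nabla^2U_j|^2\le C\|u\|^2_{H^2(\Omega')}.\qedhere
\end{align*}
\end{proof}

\subsection{Comparison with the Neumann operator}

Let $H_1,H_2$ be self-adjoint restrictions of $T$ and
$\lambda\in\rho(H_1)\cap\rho(H_2)$. For $f,g\in L^2(\Omega)$ put
\begin{equation}\label{notation}
\begin{gathered}
  D=(H_1-\lambda)^{-1}-(H_2-\lambda)^{-1},\\
  u=(H_1-\lambda)^{-1}f,\qquad v=(H_2-\ov\lambda)^{-1}g.
\end{gathered}
\end{equation}
Then $(Df,g)=(u,g)-(f,v)=(u,Tv)-(Tu,v)$, so by \eqref{green2}
\begin{equation}\label{greenD}
  (Df,g)=(\Gamma_0u,\Gamma_1v)-(\Gamma_1u,\Gamma_0v).
\end{equation}
The maps $f\mapsto u|_{\Omega'}$ and $g\mapsto v|_{\Omega'}$ are bounded into
$L^2(\Omega')$ and take values in $H^2(\Omega')$. The closed graph theorem gives
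\begin{equation}\label{cgt}
  \|u\|_{H^2(\Omega')}\le C\|f\|,\qquad \|v\|_{H^2(\Omega')}\le C\|g\|.
\end{equation}

We can now prove \cite[Theorem~4.10]{BLL}.

\begin{theorem}\label{elliptic}
Suppose that $\Theta$ is a self-adjoint relation in $L^2(\partial\Omega)$, that
$0\notin\sess(\Theta)$, and that $A_\Theta$ is self-adjoint. Then, for every
$\lambda\in\rho(A_\Theta)\cap\rho(\AN)$, the operator
$D=(A_\Theta-\lambda)^{-1}-(\AN-\lambda)^{-1}$ is compact and
\[
  s_k(D)=O\bigl(k^{-\frac3{n-1}}\bigr),\qquad k\to\infty.
\]
In particular, $D\in\frS_p$ for all $p>\frac{n-1}3$.
\end{theorem}

\begin{proof}
Use \eqref{notation} with $H_1=A_\Theta$ and $H_2=\AN$, so that $\Gamma_0v=0$.
For $m\in\NN$ the subspaces
\[
  \cE=\{f\colon u\in\cV_m,\ \Gamma_0u\perp\ker\Theta\},\qquad
  \cE'=\{g\colon v\in\cV_m\}
\]
have codimension at most $Cm^{n-1}$. For $f\in\cE$ and $g\in\cE'$ we obtain from
\eqref{greenD}, Lemma~\ref{theta}, Lemma~\ref{cubes} and \eqref{cgt} that
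\[
  |(Df,g)|=|(\Gamma_0u,\Gamma_1v)|\le c^{-1}\|\Gamma_1u\|\,\|\Gamma_1v\|
  \le Cm^{-3}\|f\|\,\|g\|.
\]
Apply Lemma~\ref{minmax} with $d=n-1$ and $t=3$.
\end{proof}

\subsection{Other pairs of realizations}\label{further}

For other pairs only the estimate of the right-hand side of \eqref{greenD}
changes. Item (i) below contains Birman's estimate for the Dirichlet and Neumann
operators, and item (ii) is the estimate in \cite[Theorem~4.15]{BLL}.

\begin{corollary}\label{pairs}
Let $H_1$, $H_2$ and $D$ be as in \eqref{notation}.
\begin{itemize}
\item[(i)] One always has $s_k(D)=O(k^{-\frac2{n-1}})$.
\item[(ii)] If $H_j=A_{\Theta_j}$ with bounded self-adjoint operators $\Theta_j$
such that $0\notin\sess(\Theta_j)$, $j=1,2$, and
$s_k(\Theta_1-\Theta_2)=O(k^{-r})$ for some $r>0$, then
$s_k(D)=O(k^{-\frac3{n-1}-r})$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) For $u,v\in\cV_m$ both terms in \eqref{greenD} are bounded by
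$Cm^{-2}\|f\|\,\|g\|$. Apply Lemma~\ref{minmax} with $t=2$.

(ii) Here \eqref{greenD} becomes
$(Df,g)=((\Theta_2-\Theta_1)\Gamma_0u,\Gamma_0v)$. Require that $u,v\in\cV_m$,
$\Gamma_0u\perp\ker\Theta_1$, $\Gamma_0v\perp\ker\Theta_2$, and that $\Gamma_0u$
lies in a subspace of codimension at most $m^{n-1}$ on which
$\Theta_2-\Theta_1$ has norm at most $Cm^{-r(n-1)}$. Then
\[
  |(Df,g)|\le Cm^{-r(n-1)}\|\Gamma_1u\|\,\|\Gamma_1v\|
  \le Cm^{-3-r(n-1)}\|f\|\,\|g\|,
\]
and Lemma~\ref{minmax} applies with $t=3+r(n-1)$.
\end{proof}

Finally, let $\cL$ be given on $\RR^n$, and let a smooth compact hypersurface
$\Sigma$ separate a bounded domain $\Omega_{\rm i}$ from an exterior domain
$\Omega_{\rm e}$. Let $\alpha$ and $1/\beta$ be bounded real functions on
$\Sigma$. Define $A_{\delta,\alpha}$ and $A_{\delta',\beta}$ as the restrictions
of $T_{\rm i}\oplus T_{\rm e}$ given by
\begin{alignat*}{3}
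  &A_{\delta,\alpha}\colon\quad
  &\Gamma_1u_{\rm i}&=\Gamma_1u_{\rm e},\qquad
  &\Gamma_0u_{\rm i}+\Gamma_0u_{\rm e}&=\alpha\,\Gamma_1u_{\rm e},\\
  &A_{\delta',\beta}\colon\quad
  &\Gamma_0u_{\rm i}&=-\Gamma_0u_{\rm e},\qquad
  &\Gamma_1u_{\rm e}-\Gamma_1u_{\rm i}&=\beta\,\Gamma_0u_{\rm e}.
\end{alignat*}
The unperturbed operator in $L^2(\RR^n)$ is $A_{\rm free}=A_{\delta,0}$. We
assume that $A_{\delta,\alpha}$ and $A_{\delta',\beta}$ are self-adjoint. This is
a separate question, which is settled for $\alpha,\beta\in C^1(\Sigma)$ in
\cite[Theorem~4.17]{BLL}.

\begin{corollary}
The resolvent differences of the pairs $\{A_{\delta,\alpha},A_{\rm free}\}$ and
$\{A_{\delta',\beta},A_{\rm N,i}\oplus A_{\rm N,e}\}$ satisfy
$s_k=O(k^{-\frac3{n-1}})$. For any two self-adjoint restrictions of
$T_{\rm i}\oplus T_{\rm e}$, for instance $A_{\delta',\beta}$ and
$A_{\rm free}$, one has $s_k=O(k^{-\frac2{n-1}})$.
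\end{corollary}

\begin{proof}
Lemma~\ref{cubes}, \eqref{greenD} and \eqref{cgt} carry over to direct sums, with
boundary values in $L^2(\Sigma)\oplus L^2(\Sigma)$. The last assertion follows as
in Corollary~\ref{pairs}(i). For the first pair, \eqref{greenD} equals
$(\alpha\Gamma_1u_{\rm e},\Gamma_1v_{\rm e})$. For the second pair,
$\Gamma_0v=0$ and $\|\Gamma_0u\|\le C\|\Gamma_1u\|$. In both cases
$|(Df,g)|\le C\|\Gamma_1u\|\,\|\Gamma_1v\|$, and we conclude as in
Theorem~\ref{elliptic}.
\end{proof}

\end{document}
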